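\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Asymptotic Analysis for the Clique Number of High-Dimensional Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ independent uniform points on the unit sphere of $\R^d$, and join two of them when their inner product is nonnegative. The clique number of this graph is the order of the largest entrywise nonnegative principal minor of a white Wishart matrix. We determine it up to an additive constant when $d$ is at least of order $\log^2n$. When $\log n\log\log n\ll d\ll\log^2n$, we prove that it is asymptotic to $e^{-1}\sqrt{2\pi d}\,n(2-n^{-2/d})^{-d/2}$. In all smaller dimensions this formula is correct up to a polynomial in $d$. In particular, the clique number becomes polylogarithmic at $d\asymp\log^2n/\log\log n$, and it is within $O(1)$ of its Erd\H os--R\'enyi value exactly when $d$ is at least of order $\log^4n$. An application to testing for positive correlations is given.
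\end{abstract}

\section{Introduction}

The size of the largest clique is a classical statistic of a random graph. For the Erd\H os--R\'enyi graph with $n$ vertices and edge probability $1/2$, it equals
\begin{equation}\label{ER}
2\log_2n-2\log_2\log_2n+O(1)
\end{equation}
with high probability \cite{BE}. For a dense random geometric graph in a fixed dimension, it is of order $n$ \cite{Pen}. This paper describes the passage between these two behaviors as the dimension grows.

Let $X$ be a $d\times n$ matrix with i.i.d.\ $N(0,1)$ entries, and let $W=X^\intercal X$. Join $i$ and $j$ when $W_{ij}\ge0$. This is the random geometric graph of density $1/2$ on the sphere $S^{d-1}$, and its clique number is
\begin{equation}\label{omega}
\omega_{n,d}=\max\big\{|S|:\ S\subset\{1,\dots,n\},\ W_{ij}\ge0\text{ for all }i,j\in S\big\}.
\end{equation}

The study of $\omega_{n,d}$ was begun by Devroye, Gy\"orgy, Lugosi and Udina \cite{DGLU}. They showed that $\omega_{n,d}=n^{1-o(1)}$ for $d=o(\log n)$, that $\omega_{n,d}=O(\log^3n)$ for $d\ge9\log^2n$, that $\omega_{n,d}\sim2\log_2n$ for $d\gg\log^3n$, and that \eqref{ER} holds once $d$ is of order $\log^5n$. The range between $\log n$ and $\log^2n$ was left open. There Arias-Castro, Bubeck and Lugosi \cite{ABL} proved that the median is at least of order $\exp(c\log^2n/d)$ for some $c>0$.

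More recently, Ma, Shen and Xie \cite{MSX} used random geometric graphs to improve Ramsey lower bounds. Their work, and that of Hunter, Milojevi\'c and Sudakov \cite{HMS} and Lin and Niu \cite{LN}, bounds the probability of a $k$-clique from above by an expansion that requires $k/\sqrt d$ to be small. Such bounds extend $\omega_{n,d}\sim2\log_2n$ to $d\gg\log^2n$. Deka, Luo and Wu \cite{DLW} treat larger $k$, with unspecified constants in the exponent. To our knowledge, the leading constant was unknown for $d\asymp\log^2n$, and even the asymptotics of $\log\omega_{n,d}$ were unknown for $d\asymp\log^an$ with $1\le a<2$.

Our starting point is an idea of Cai, Jiang and Li \cite{CJL}. To bound the extreme eigenvalues of the principal minors of $W$, they count the minors whose entries all exceed a threshold. They estimate two moments of this count by a change of measure from Wishart to Wigner matrices. Such minors are cliques, so the same scheme bears on \eqref{omega}. However, a $k\times k$ Wishart matrix is close in total variation to a Wigner matrix only when $k^3=o(d)$ \cite{BDER,JL}, whereas our cliques may have $k\asymp\sqrt d$ or even $k\gg d$. Most of our work goes into making the comparison with independent entries in these ranges.

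\subsection{Testing for Positive Correlations}\label{sec:test}

The graph was proposed in \cite{DGLU} as a statistical tool. One observes $d$ independent copies of a centered Gaussian vector in $\R^n$ with unit variances, and joins two coordinates when their sample covariance is nonnegative. A small group of positively correlated coordinates tends to form a clique. One therefore rejects independence when the clique number is large. To calibrate this test one needs the null value of the statistic, which is $\omega_{n,d}$.

\subsection{Main results and organization of the paper}

We give explicit formulas for $\omega_{n,d}$ in three ranges of $d$, which together cover all dimensions. Section \ref{sec:set} introduces the notation. Section \ref{sec:main} states the theorems and returns to the testing problem. Section \ref{sec:proofs} explains the strategy and proves the theorems. The supporting lemmas are proved in the Appendix.

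\section{Problem settings}\label{sec:set}

Let $P_k$ be the probability that $k$ given vertices form a clique. Let $P_{k,j}$ be the probability that two given $k$-sets with $j$ common vertices are both cliques, so that $P_{k,k}=P_k$.

Two deterministic quantities describe $\omega_{n,d}$. The first is
\begin{equation}\label{M}
M_{n,d}=n\big(2-n^{-2/d}\big)^{-d/2}=n(1+s_0)^{-d/2}=(1-s_0^2)^{-d/2},\qquad s_0=1-n^{-2/d}.
\end{equation}
For the second, let $\phi$ and $\Phi$ be the standard normal density and distribution function. Given $\kappa>0$, define $\theta>0$, $r$ and $\lambda$ by
\begin{equation}\label{param}
r=\frac{\phi(\theta)}{\Phi(\theta)},\qquad \kappa=\frac{\theta}{r(r+\theta)},\qquad\lambda=\frac\theta r,
\end{equation}
and set
\begin{equation}\label{F}
F(\kappa)=-\frac12\log\Phi(\theta)-\frac{r^2}4+\frac{\lambda-\log(1+\lambda)}{2\kappa^2}.
\end{equation}
Lemma \ref{lem:gamma} shows that $\theta$ is unique and that $\kappa F(\kappa)$ increases from $0$ to $\infty$. Hence there is a unique $k=k_{n,d}>0$ such that
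\begin{equation}\label{knd}
k\,F(k/\sqrt d)=\log(n/k).
\end{equation}

\section{Main results}\label{sec:main}

We let $n\to\infty$ and allow $d=d_n\ge3$ to depend on $n$. Every such sequence has a subsequence satisfying one of the following assumptions.

\medskip\noindent{\bf Assumption 1.} $d\ge c_0\log^2n$ for some constant $c_0>0$.

\medskip\noindent{\bf Assumption 2.} $d/(\log n\log\log n)\to\infty$ and $d=o(\log^2n)$.

\medskip\noindent{\bf Assumption 3.} $3\le d\le(\log n)^{3/2}$.

\medskip
We begin with the largest dimensions.

\begin{theorem}\label{thm1}
Suppose Assumption 1 holds. There is a constant $C=C(c_0)$ such that
\[
\PP\big(|\omega_{n,d}-k_{n,d}|\le C\big)\to1.
\]
\end{theorem}

Below $\log^2n$ the clique number grows quickly as $d$ decreases, but its leading constant can still be found.

\begin{theorem}\label{thm2}
Suppose Assumption 2 holds. Then
\[
\frac{\omega_{n,d}}{\sqrt d\,M_{n,d}}\to\frac{\sqrt{2\pi}}e\qquad\text{in probability.}
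\]
\end{theorem}

\begin{theorem}\label{thm3}
Suppose Assumption 3 holds. There are absolute constants $c,C>0$ such that
\[
\PP\big(c\,d^{-1}M_{n,d}\le\omega_{n,d}\le C\,d^6M_{n,d}\big)\to1.
\]
\end{theorem}

\begin{remark}\rm
We do not identify the polynomial factor when $d=O(\log n\log\log n)$. We also treat only the edge density $1/2$, for which the graph is the sign pattern of $W$.
\end{remark}

\subsection{Consequences}

The theorems exhibit the following transitions.

\begin{corollary}\label{cor}
Let $c\in(0,\infty)$. The limits in (i)--(iii) hold in probability.
\begin{enumerate}
\item[(i)] If $d\sim c\log n$, then $\log\omega_{n,d}/\log n\to1-\frac c2\log(2-e^{-2/c})$.
\item[(ii)] If $d\sim c\log^2n/\log\log n$, then $\log\omega_{n,d}/\log\log n\to1+2/c$.
\item[(iii)] If $d\sim c\log^2n$, then $\omega_{n,d}/\log n\to1/F(\kappa)>2/\log2$, where $\kappa F(\kappa)=c^{-1/2}$.
\item[(iv)] If $d/\log^2n\to\infty$, then with probability tending to one,
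\[
\omega_{n,d}=2\log_2n-2\log_2\log_2n+\Big(\frac{4(2/\pi)^{3/2}}{3\log2}+o(1)\Big)\frac{(\log_2n)^2}{\sqrt d}+O(1).
\]
\end{enumerate}
Moreover, $\omega_{n,d}$ satisfies \eqref{ER} with high probability if and only if $\liminf d/\log^4n>0$.
\end{corollary}

\subsection{Application to Testing for Positive Correlations}

Under Assumption 1, consider the test of Section \ref{sec:test} that rejects when the clique number exceeds $k_{n,d}+C$. By Theorem \ref{thm1} its size tends to zero, and this critical value is the smallest possible up to an additive constant.

For two coordinates with correlation at least $\varrho>0$, Chernoff's inequality bounds the probability of a missing edge by $(1-\varrho^2)^{d/2}$. Also $k_{n,d}=O(\log n)$. By a union bound over $O(\log^2n)$ pairs, the power tends to one whenever more than $k_{n,d}+C$ coordinates have pairwise correlations at least $(5\log\log n/d)^{1/2}$.

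\section{Technical Proofs}\label{sec:proofs}

The letters $c,C$ denote positive constants that may change from line to line, and inequalities are meant for large $n$. Let $\sigma$ and $\nu$ be the uniform probability measures on $S^{d-1}$ and $S^{d-2}$. For a probability measure $\rho$ on either sphere, $m(\rho)$ is its mean vector and $D(\rho)$ is its relative entropy with respect to the uniform measure. Only measures with $D(\rho)<\infty$ are considered.

\subsection{The Strategy of the Proofs}\label{sec:strategy}

As in \cite{CJL}, the upper bounds come from a union bound, and the sharp lower bounds come from two moments of the number of cliques. Thus we need to estimate $P_k$ from both sides and $P_{k,j}$ from above.

For Theorem \ref{thm1} we compare the Wishart matrix with a Wigner matrix whose mean has rank one. The upper estimate uses the Bartlett decomposition, as does \cite{HMS}. The new step is to tilt the covariance first. After the tilt, each entry can be bounded by its worst conditional mean with no loss in the leading order.

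For Theorem \ref{thm2} the Wishart minor may be singular. We write $-\log P_k$ as a sum of conditional entropies and bound their increments by a transport argument. A few points are revealed first to fix the mean, in the spirit of the pinning lemma \cite{Mon,RT}. Comparing a measure of small entropy with a mixture of shifts is related to the work of Eldan \cite{El}. Theorem \ref{thm3} combines spherical rearrangement \cite{BT} with the container algorithm of Kleitman and Winston \cite{KW}.

Our moment estimates have exponentially large errors, so Chebyshev's inequality is not enough. We use the following substitute, which adapts the planting proof \cite{MNSZ} of the spread lemma \cite{FKNP}.

\begin{lemma}\label{lem:plant}
Form a graph on $N$ i.i.d.\ points by a symmetric measurable relation. Define $P_k>0$ and $P_{k,j}$ for this graph as above. For $1\le j_0\le k\le N$, its clique number exceeds $k-j_0$ with probability at least $1-2\sqrt\Lambda$, where
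\[
\Lambda=\sum_{j=j_0}^k\binom kj\Big(\frac kN\Big)^j\frac{P_{k,j}}{P_k^2}.
\]
\end{lemma}

Both second moment calculations use the same edge weights. Write two $k$-sets with $j$ common vertices as $S_0\cup S_1$ and $S_0\cup S_2$, where $|S_0|=j$. Put $v=2k-j$ and $b=1-j/k$. Define the $v\times v$ matrix
\[
(w_{il})=\frac kv\big\{\one\one^\intercal+(\one_{S_1}-\one_{S_2})(\one_{S_1}-\one_{S_2})^\intercal\big\}.
\]
Its entries vanish between $S_1$ and $S_2$ and lie in $[1/2,2]$ elsewhere. All row sums equal $k$. Apart from zeros, its eigenvalues are $k$ and $k\tau$, where $\tau=2b/(1+b)$. Since $b-\tau^2\ge b(1-b)^2/4$, we have
\begin{equation}\label{weights}
\sum_{i,l}w_{il}(1-w_{il})=k^2(b-\tau^2)\ge\frac{k^2b(1-b)^2}4,\qquad
\sum_{i,l}w_{il}(1-w_{il})^2\ge\frac{k^2b^2(1-b)}4.
\end{equation}
The second bound uses only the rows in $S_0$.

Finally, given an axis, write $x\in S^{d-1}$ as $x=(h,\sqrt{1-h^2}\,y)$ with $y\in S^{d-2}$, and put $z=h/\sqrt{1-h^2}$. Then
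\begin{equation}\label{slope}
\ip x{x'}\ge0\iff\ip y{y'}\ge-zz'.
\end{equation}
Under $\sigma$, the vector $y$ has law $\nu$ and is independent of $h$. The densities of $h$ and $z$ are $c_d(1-h^2)^{(d-3)/2}$ and $c_d(1+z^2)^{-d/2}$, where $c_d\sim\sqrt{d/(2\pi)}$. The logarithm of the latter density is $(d/2)$-Lipschitz. Also $1+(t+u)^2\ge(1+t^2)(1+u^2/5)$ for $0\le t\le2$ and $u\ge0$. Hence, for $0\le t\le2$,
\begin{equation}\label{cap}
cd^{-1/2}(1+t^2)^{-d/2}\le\sigma(t\le z\le t+1/d)\le\sigma(z\ge t)\le Cd^{1/2}(1+t^2)^{-d/2}.
\end{equation}
For $t\in\R$ we write $q(t)=\nu\otimes\nu(\ip y{y'}<-t)$.

\subsection{Proof of the results in Section \ref{sec:main}}

\subsubsection{Proof of Theorem \ref{thm1}}

The theorem rests on two propositions. In both, $k\to\infty$ and $\kappa=k/\sqrt d\le\kappa_0$. Constants depend only on $\kappa_0$.

\begin{proposition}\label{p1}
For $0\le j\le k$,
\[
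\log P_{k,j}\le-k(2k-j)F(\kappa)-cj(k-j)+Ck.
\]
\end{proposition}

\begin{proposition}\label{p2}
We have $\log P_k\ge-k^2F(\kappa)-Ck$.
\end{proposition}

We also need a dual formula for $F$. Put $\Theta(u)=-u-\log(1-u)$, $\gamma(0)=0$, and
\[
\gamma(x)=\frac{x^2}2+\min_{t\in\R}\{xt-\log\Phi(t)\},\qquad x>0.
\]

\begin{lemma}\label{lem:gamma}
(i) If $Y$ is normal with any mean and with standard deviation $\varsigma>0$, then $\E[e^{-xY}\one_{\{Y\ge0\}}]\le e^{-\gamma(x\varsigma)}$ for $x\ge0$.

(ii) The function $\gamma$ is increasing and concave. For $x$ in a compact subset of $(0,\infty)$ there are $c_x\ge c>0$ such that
\[
\gamma(xw)\ge w\gamma(x)+c_xw(1-w)+cw(1-w)^2,\qquad w\in\{0\}\cup[1/2,2].
\]

(iii) The system \eqref{param} has a unique solution, and
\[
F(\kappa)=\max_{0<x<1/\kappa}\Big\{\frac{\gamma(x)}2-\frac{\Theta(\kappa x)}{2\kappa^2}\Big\},
\]
with the maximum attained at $x=r$.

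(iv) $F$ is strictly decreasing, and $F(\kappa)=\frac12\log2-\frac16(2/\pi)^{3/2}\kappa+O(\kappa^2)$ as $\kappa\to0$. The function $\kappa F(\kappa)$ tends to infinity. On bounded intervals its derivative lies between two positive constants.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{knd} and Lemma \ref{lem:gamma}(iv), $k_{n,d}/\sqrt d$ is bounded and $k_{n,d}\asymp\log n$. Let $A$ be a large constant. For $k=\lceil k_{n,d}+A\rceil$ we have $kF(\kappa)\ge\log(n/k)+cA$. Proposition \ref{p1} with $j=k$ gives
\[
\PP(\omega_{n,d}\ge k)\le(en/k)^kP_k\le e^{(C-cA)k}\to0.
\]
For $k=\lfloor k_{n,d}-A\rfloor$ we have $kF(\kappa)\le\log(n/k)-cA$. The two propositions give
\[
\binom kj\Big(\frac kn\Big)^j\frac{P_{k,j}}{P_k^2}\le\exp\{Ck-cj(k-j)-cAj\}.
\]
If $A$ and $j_0$ are large constants, this is at most $e^{-k}$ for all $j_0\le j\le k$. Lemma \ref{lem:plant} now shows that $\PP(\omega_{n,d}>k-j_0)\to1$.
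\end{proof}

We turn to the two propositions. Since $\kappa\le\kappa_0$, the number $\theta$ is bounded, $r$ lies in a compact subset of $(0,\infty)$, and $u=\kappa r=\theta/(\theta+r)$ is bounded away from $1$.

\begin{proof}[Proof of Proposition \ref{p1}]
Let $X_1,\dots,X_v$ be the relevant columns of $X$, and put $Y_{il}=\ip{X_i}{X_l}/\sqrt d$. Let $E$ be the set of pairs $i<l$ with $w_{il}>0$.

\smallskip\noindent{\bf Step 1: the change of measure.}
Let $B$ be the matrix $(rw_{il}/\sqrt d)$ with its diagonal replaced by zero. By Weyl's inequality its eigenvalues are below $u,\tau u,0,\dots,0$, respectively, and within $O(d^{-1/2})$ of these numbers. Since $\tr B=0$ and $\Theta(\tau u)\le\tau^2\Theta(u)\le b\Theta(u)$,
\begin{equation}\label{det}
-\log\det(I-B)=\tr\Theta(B)\le(1+b)\Theta(u)+O(k/d).
\end{equation}
Put $\Sigma=(I-B)^{-1}$. Let $\E_\Sigma$ denote expectation when the $d$ rows of $(X_1,\dots,X_v)$ are i.i.d.\ $N(0,\Sigma)$. Comparing the Gaussian densities gives
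\begin{equation}\label{tilt}
P_{k,j}=\det(I-B)^{-d/2}\,\E_\Sigma\prod_{il\in E}e^{-rw_{il}Y_{il}}\one_{\{Y_{il}\ge0\}}.
\end{equation}

\smallskip\noindent{\bf Step 2: the estimate of the expectation.}
Write $\Sigma=LL^\intercal$, where $L$ is lower triangular with positive diagonal. The number $L_{ii}^2$ is the conditional variance of the $i$th coordinate given the earlier ones. It is at least the conditional variance given all the others, which is $1/(\Sigma^{-1})_{ii}=1$.

By the Bartlett decomposition \cite{Mu}, the Gram matrix has the law of $(LT)(LT)^\intercal$. Here $T$ is lower triangular with independent entries, $T_{ii}\sim\chi_{d-i+1}$, and $T_{li}\sim N(0,1)$ for $i<l$. Condition on the diagonal of $T$, and order its other entries lexicographically in $(i,l)$. Then
\[
\sqrt d\,Y_{il}=L_{ii}L_{ll}T_{ii}\,T_{li}+(\text{a function of the diagonal and the earlier entries}).
\]
Integrate in reverse order and apply Lemma \ref{lem:gamma}(i). The expectation in \eqref{tilt} is at most
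\[
\E\exp\Big\{-\sum_{il\in E}\gamma\Big(\frac{rw_{il}T_{ii}}{\sqrt d}\Big)\Big\}
\le\exp\Big\{-\sum_{il\in E}\gamma(rw_{il})\Big\}\prod_{i=1}^v\E e^{C\kappa(\sqrt d-T_{ii})_+},
\]
where we used $\gamma(xt)\ge\gamma(x)\min(t,1)$. Since $\E T_{ii}\ge\sqrt{d-2k}\ge\sqrt d-2\kappa$, Gaussian concentration bounds each factor of the last product by a constant.

By Lemma \ref{lem:gamma}(ii) and \eqref{weights},
\[
\sum_{il\in E}\gamma(rw_{il})\ge\tfrac12kv\gamma(r)+cj(k-j)-Ck.
\]
Finally, $\frac12kv\gamma(r)-\frac d2(1+b)\Theta(u)=kvF(\kappa)$ by Lemma \ref{lem:gamma}(iii). Together with \eqref{det} and \eqref{tilt}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Write the Gram matrix of $k$ normalized columns as $R=I+Y/\sqrt d$. On the set where $R$ is positive definite, its off-diagonal entries have density
\[
\pi^{-k(k-1)/4}\,(\det R)^{(d-k-1)/2}\prod_{i=0}^{k-1}\frac{\Gamma(d/2)}{\Gamma((d-i)/2)};
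\]
see \cite[Section 5.1]{Mu}. The $i$th ratio is $(d/2)^{i/2}e^{O(i^2/d)}$, and $\det R\le1$. So on this set the density $f$ of $(Y_{il})_{i<l}$ satisfies
\begin{equation}\label{dens}
f\ge(2\pi)^{-k(k-1)/4}(\det R)^{d/2}e^{-Ck}.
\end{equation}

Under a second law, with density $\tilde f$, let the $Y_{il}$, $i<l$, be i.i.d.\ $N(\theta,1)$ variables conditioned to be nonnegative. Their mean is $\mu=\theta+r$, and $\kappa\mu=\lambda$. Put $H=Y-\mu\one\one^\intercal$. This is a centered sub-Gaussian Wigner matrix with zero diagonal, minus $\mu I$. By the standard norm bound and Chebyshev's inequality, the event
\[
\mathcal L=\big\{\|H\|\le C\sqrt k,\ |\one^\intercal H\one|\le Ck,\ |\tr H^3|\le Ck^2\big\}
\]
has probability at least $1/2$ under $\tilde f$.

Let $\Sigma=I+\mu\one\one^\intercal/\sqrt d$ and $G=\Sigma^{-1/2}H\Sigma^{-1/2}$. Then $R=\Sigma+H/\sqrt d$ and $\det\Sigma=1+\lambda$. Also $I-\Sigma^{-1}$ has rank one and norm $\lambda/(1+\lambda)$. On $\mathcal L$ we therefore have $\|G\|\le C\sqrt k=o(\sqrt d)$ and
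\[
\tr G=-k\mu+O(\lambda),\qquad\tr G^2\le\tr H^2,\qquad\tr G^3=O(k^2),\qquad\tr G^4=O(k^3).
\]
In particular $R$ is positive definite. A Taylor expansion of $\log\det(I+G/\sqrt d)$ yields
\[
\frac d2\log\det R\ge-\frac d2\{\lambda-\log(1+\lambda)\}-\frac12\sum_{i<l}(Y_{il}-\mu)^2-Ck.
\]
Use \eqref{dens} and the identity $(y-\theta)^2-(y-\mu)^2=r^2+2r(y-\mu)$. On $\mathcal L\cap\{\tilde f>0\}$ we get
\[
\log\frac f{\tilde f}\ge-\frac d2\{\lambda-\log(1+\lambda)\}+\binom k2\Big\{\log\Phi(\theta)+\frac{r^2}2\Big\}-Ck\ge-k^2F(\kappa)-Ck.
\]
Since $\tilde f$ is supported on cliques, integration over $\mathcal L$ completes the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm2}}\label{sec:thm2}

Assumption 2 is in force in this subsection. Set
\[
s=s_0-\frac1{s_0d},\qquad\beta=sd,\qquad q=q(s),\qquad K=\frac1{sq},\qquad\mu_*=\frac s{1+s},
\]
and let $J(\mu)=-\frac{d-3}2\log(1-\mu)$. Since $s\sim2\log n/d$, we have $s\log d\to0$ and $s^2d\to\infty$.

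The density $-q'(t)=c_{d-1}(1-t^2)^{(d-4)/2}$ is log-concave. Its logarithmic derivative is $-(1+o(1))\beta$ for $t\sim s$. Hence, locally uniformly in $x$,
\begin{equation}\label{qfacts}
q\sim\frac{(1-s^2)^{d/2}}{s\sqrt{2\pi d}},\qquad q(s+x/\beta)\sim qe^{-x},\qquad-q'(s+x/\beta)\sim\beta qe^{-x}.
\end{equation}
In particular $q(2s)=o(q)$, $q\cdot(s^2d)^2\to0$ and $K/\beta\to\infty$. From \eqref{M} we also obtain
\begin{equation}\label{K}
K\sim e^{-1}\sqrt{2\pi d}\,M_{n,d},\qquad\log(n/K)=J(\mu_*)+\frac{1+o(1)}{2s}.
\end{equation}

Say that $y,y'\in S^{d-2}$ \emph{conflict} if $\ip y{y'}<-s$. Let $Q_k$ and $Q_{k,j}$ be the analogues of $P_k$ and $P_{k,j}$ for points with law $\nu$ that are joined when they do not conflict. Fix $\delta\in(0,1)$. We need three estimates.

\begin{proposition}\label{p3}
For $k=\lceil(1+\delta)K\rceil$ there is $c=c(\delta)>0$ such that
\[
-\frac1k\log P_k\ge J(\mu_*)+\frac{1+c}{2s}.
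\]
\end{proposition}

\begin{proposition}\label{p4}
For $k=\lfloor(1-\delta)K\rfloor$, uniformly in $0\le j\le k$,
\[
\log Q_{k,j}\le-\tfrac12k(2k-j)q+o(k/s).
\]
\end{proposition}

\begin{proposition}\label{p5}
For $k=\lfloor(1-\delta)K\rfloor$ we have $\log Q_k\ge-\frac12k^2q-o(k/s)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $k=\lceil(1+\delta)K\rceil$, Proposition \ref{p3} and \eqref{K} give $\PP(\omega_{n,d}\ge k)\le(en/k)^kP_k\to0$.

For the lower bound, fix an axis. By \eqref{cap} and \eqref{K} there is a deterministic $N$ with $\log(N/K)=(1+o(1))/(2s)$ such that, with high probability, at least $N$ of the points have $z\ge\sqrt s$. Their vectors $y$ are i.i.d.\ with law $\nu$. By \eqref{slope}, any subset of them without conflicts is a clique. For $k=\lfloor(1-\delta)K\rfloor$, Propositions \ref{p4} and \ref{p5} give
\[
\binom kj\Big(\frac kN\Big)^j\frac{Q_{k,j}}{Q_k^2}\le\exp\Big\{-\frac{\delta j}{2s}+o(k/s)\Big\}.
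\]
Lemma \ref{lem:plant} with $j_0=\lceil\delta k\rceil$ shows that $\omega_{n,d}\ge(1-\delta)k$ with high probability. Since $\delta$ is arbitrary, the theorem follows from \eqref{K}.
\end{proof}

The next lemma drives Propositions \ref{p3} and \ref{p4}. It says that, to leading order, a measure can avoid conflicts only by moving its mean.

\begin{lemma}\label{lem:lower}
The following bounds hold uniformly in $w$ and in the measures.

(a) For $w\in[1/2,2]$ and $\rho,\rho'$ on $S^{d-2}$,
\begin{align*}
\rho\otimes\rho'(\ip y{y'}<-s)\ge{}&qw\Big\{2-w-\frac\beta2\big(|m(\rho)|^2+|m(\rho')|^2\big)\Big\}\\
&-o(q)\{1+sD(\rho)+sD(\rho')\}.
\end{align*}

(b) For $\rho$ on $S^{d-1}$, put $\cE(\rho)=D(\rho)+\log d-J(|m(\rho)|^2)$. Then $\cE(\rho)\ge0$, and for $w\in[1/2,1]$,
\[
\rho\otimes\rho(\ip x{x'}<0)\ge qw\big\{2-w-\beta(|m(\rho)|^2-\mu_*)\big\}-o(q)\{1+s\cE(\rho)\}.
\]
\end{lemma}

We also record three facts about entropy. Let $V_1,\dots,V_v$ be independent uniform unit vectors, conditioned on an event of probability $P>0$. Let $\cF_i$ be generated by $V_1,\dots,V_i$. For $i<l$, let $\rho_{l,i}$ be the law of $V_l$ given $\cF_i$, and put $D_{l,i}=\E D(\rho_{l,i})$.
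\begin{enumerate}
\item[(E1)] By the chain rule, $-\log P=\sum_lD_{l,l-1}$.
\item[(E2)] The difference $D_{l,i}-D_{l,i-1}$ is the mutual information of $V_i$ and $V_l$ given $\cF_{i-1}$, so it is nonnegative. If the event forbids $(V_i,V_l)\in A$, then
\[
D_{l,i}-D_{l,i-1}\ge\E\,(\rho_{i,i-1}\otimes\rho_{l,i-1})(A).
\]
Indeed, a law that avoids a set of reference measure $a$ has relative entropy at least $-\log(1-a)\ge a$.
\item[(E3)] Suppose the event is invariant under permutations of a class of indices containing $l$. Suppose $p\ge1$ members of the class are at most $i$, and $p'$ members exceed $i$. Let $\mu$ be the expected inner product of two distinct members. Then
\[
\mu-2/p\le\E|m(\rho_{l,i})|^2\le\mu+2/p'.
\]
For the upper bound, $m(\rho_{l,i})$ is the conditional mean of the average of the $p'$ unrevealed vectors, and Jensen's inequality applies. For the lower bound, use $|m|^2\ge2\ip m{\bar V}-|\bar V|^2$, where $\bar V$ is the average of the $p$ revealed vectors.
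\end{enumerate}

\begin{proof}[Proof of Proposition \ref{p3}]
Condition $k$ points on forming a clique, and let $\mu\ge0$ be the expected inner product of two of them. Put $\alpha=\beta(\mu-\mu_*)$ and $\rho_j=\rho_{j+1,j}$. For $0\le j<k$ define
\[
e_j=D_{j+1,j}+\log d-J(\mu_*)-J'(\mu_*)(\mu-\mu_*).
\]
By exchangeability and (E2), $e_j$ is nondecreasing. Since $J'(\mu_*)\sim d/2$, (E1) gives
\begin{equation}\label{avg}
-\frac1k\log P_k-J(\mu_*)=\frac1k\sum_je_j+\frac{\alpha+o(1+|\alpha|)}{2s}.
\end{equation}
Convexity of $J$ and (E3) imply
\begin{equation}\label{excess}
0\le\E\cE(\rho_j)\le e_j+d\min(\mu,2/j).
\end{equation}

Fix $\eps\in(0,1/4)$ and $w\in[1/2,1)$ such that $A:=w(1-2\eps)^2(1+\delta)>1$. For $j\ge\eps k$, the last term of \eqref{excess} is $o(1/s)$. For $\eps k\le j\le(1-\eps)k$, Lemma \ref{lem:lower}(b), (E2) and (E3) therefore give
\[
e_{j+1}-e_j\ge qw(2-w-\alpha)_+-o(q)(1+s|e_j|).
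\]
Sum these increments, using $kq=O(1/s)$, the monotonicity of $e_j$, and $e_{\lceil\eps k\rceil}\ge-o(1/s)$. In the same range of $j$ we obtain
\[
e_j\ge(1-o(1))(j-\lceil\eps k\rceil)\,qw(2-w-\alpha)_+-o(1/s).
\]
By \eqref{excess} and $\min(\mu,2/j)\le\sqrt{2\mu/j}$, the remaining $e_j$ have sum at least $-Cd(1+\sqrt{k\mu})$. This is $o(k/s)(1+|\alpha|)$ in absolute value, because $\mu\le s(1+|\alpha|)$ and $\sqrt q\,s^2d\to0$.

Thus the right side of \eqref{avg} is at least
\[
\frac1{2s}\big\{\alpha+A(2-w-\alpha)_+-o(1+|\alpha|)\big\}.
\]
The function $\alpha+A(2-w-\alpha)_+$ has minimum $2-w>1$ and grows linearly in both directions. The proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
We may assume $-\log Q_{k,j}\le k/s$, since otherwise the claim is immediate. Condition on the event defining $Q_{k,j}$. It is invariant under permutations of each of the classes $S_0,S_1,S_2$.

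Fix $\eps>0$ and put $p=\lceil\eps k\rceil$. In each class with at least $2p$ members, mark $p$ vertices as initial and $p$ as final. Mark all vertices of the smaller classes as final. Call the unmarked vertices regular, and note that at most $6p$ vertices are marked. List first the $i_0$ initial vertices, then the regular ones, then the final ones.

For regular $l$ put $a_l=\E|m(\rho_{l,i_0})|^2$. By (E3),
\[
\E|m(\rho_{l,i})|^2\le a_l+4/p=a_l+o(1/\beta),\qquad i_0\le i<l.
\]
By \eqref{T2} in the Appendix, $D_{l,i_0}\ge(d-3)a_l/2$. Apply (E1) and (E2), and use Lemma \ref{lem:lower}(a) with $w=w_{il}$ whenever $w_{il}>0$. With sums over regular vertices, this gives
\[
-\log Q_{k,j}\ge\frac{d-3}2\sum_la_l+q\sum_{i<l}w_{il}\Big\{2-w_{il}-\frac\beta2(a_i+a_l)\Big\}-o(k/s).
\]
To sum the errors we used $D_{l,i-1}\le D_{l,l-1}$ and $\sum_lD_{l,l-1}\le k/s$.

The row sums of the weights are $k$, and $q\beta k\le(1-\delta)d\le d-3$. So every $a_l$ has a nonnegative coefficient and may be dropped. By \eqref{weights}, what remains is at least $\frac12kvq-C\eps k^2q-o(k/s)$. Let $\eps\to0$.
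\end{proof}

For the last proposition we need a converse to Lemma \ref{lem:lower}(a). Write $N(y)$ for the set of points that conflict with $y$.

\begin{lemma}\label{lem:upper}
Fix $\eta\in(0,1/2]$. Let $\rho$ have a density $f$ with respect to $\nu$ such that $\int f^2d\nu\le e^{4/s}$, and let its covariance matrix be at most $I/(\eta(d-1))$. For $n$ large, uniformly in $\rho$,
\[
\rho\{y:\rho(N(y))\le(1+\eta)q\}\ge\eta/2.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p5}]
Fix $\eta\in(0,1/2]$. For $A\subset S^{d-2}$ with $\nu(A)>0$, define
\[
\Psi(A)=\max_{\vartheta\in\R^{d-1}}\Big\{\log\int_Ae^{\ip\vartheta y}d\nu-\frac{|\vartheta|^2}{2\eta(d-1)}\Big\}.
\]
Since $\int e^{\ip\vartheta y}d\nu\le e^{|\vartheta|^2/(2(d-1))}$, the maximum is attained and $\Psi(S^{d-2})=0$.

Suppose $\Psi(A)\ge-2/s$. Take a maximizer $\vartheta$, and let $\rho$ have density $f\propto\one_Ae^{\ip\vartheta y}$. The second order condition at $\vartheta$ is the covariance bound required in Lemma \ref{lem:upper}. The bound on the Laplace transform gives $\int f^2d\nu\le e^{-2\Psi(A)}\le e^{4/s}$. Moreover,
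\[
\Psi(A\setminus N(y))\ge\Psi(A)+\log\{1-\rho(N(y))\}.
\]
By Lemma \ref{lem:upper}, the set
\[
A^\circ=\{y\in A:\Psi(A\setminus N(y))\ge\Psi(A)-(1+2\eta)q\}
\]
has $\rho(A^\circ)\ge\eta/2$. H\"older's inequality then gives
\[
\nu(A^\circ)^{1-\eta}\ge e^{-|\vartheta|^2/(2\eta(d-1))}\int_{A^\circ}e^{\ip\vartheta y}d\nu=e^{\Psi(A)}\rho(A^\circ)\ge\frac\eta2e^{\Psi(A)}.
\]

Start with $A_0=S^{d-2}$. Require $y_{i+1}\in A_i^\circ$, and put $A_{i+1}=A_i\setminus N(y_{i+1})$. Such a sequence has no conflicts, and $\Psi(A_i)\ge-(1+2\eta)iq\ge-2/s$ for $i\le k$. Therefore
\[
(1-\eta)\log Q_k\ge-\tfrac12(1+2\eta)k^2q-k\log(2/\eta).
\]
Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\subsubsection{Proofs of Theorem \ref{thm3} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $M=M_{n,d}$. Under Assumption 3,
\[
M\ge\max\{n2^{-d/2},e^{s_0^2d/2}\}\ge e^{c\sqrt{\log n}}.
\]

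\smallskip\noindent{\bf The lower bound.}
Put $s_1=s_0+1/d$. If $s_1\ge1$, then $q(s_1)=0$. Otherwise $1-s_0^2\ge1/d$, and the usual bound for spherical caps gives $q(s_1)\le(1-s_0^2)^{(d-2)/2}\le d/M$.

By \eqref{cap}, with high probability at least $N=\lfloor cM/d\rfloor$ points have $z\ge\sqrt{s_1}$. Among the first $N$ of them, count the pairs with $\ip y{y'}<-s_1$. The mean is at most $N/4$ if $c\le1/2$. The indicators are pairwise independent by rotation invariance, so the count is at most $N/2$ with high probability. Deleting one point from each such pair leaves a clique, by \eqref{slope}.

\smallskip\noindent{\bf The upper bound.}
Put $z_0=\sqrt{s_0}-2/d\ge0$ and $\sigma_0=\sigma(z\ge z_0)\le1/2$. By \eqref{cap}, $n\sigma_0\le C\sqrt d\,M$ and $\log(1/\sigma_0)\le Cd$.

Take two independent uniform points in a cap $\{z\ge t\}$ with $t\le z_0$. By \eqref{cap}, with probability at least $cd^{-2}$ both have $0\le z\le z_0+1/d$. In that case $zz'\le s_0-d^{-2}$. They are then non-adjacent with probability at least $q(s_0-d^{-2})\ge cd^{-2}/M$.

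The rearrangement inequality of \cite{BT} states that, for a bounded nondecreasing function $g$, caps maximize $\int_A\int_Ag(\ip x{x'})\,d\sigma\,d\sigma$ among sets $A$ of given measure. Hence, with $\eta=cd^{-4}/M$,
\begin{equation}\label{super}
\sigma\otimes\sigma\{(x,x')\in A^2:\ip x{x'}<0\}\ge2\eta\,\sigma(A)^2\qquad\text{whenever }\sigma(A)\ge\sigma_0.
\end{equation}

Given a clique $x_1,\dots,x_k$, start with $A=S^{d-1}$ and repeat the following step while $\sigma(A)\ge2\sigma_0$. Let $B$ be the set of $x\in A$ whose non-neighbors in $A$ have measure at least $\eta\sigma(A)$. Then $\sigma(B)>\sigma(A)/2$, since otherwise $A\setminus B$ would violate \eqref{super}. If $B$ contains no $x_i$, remove $B$ from $A$. Otherwise select the $x_i\in B$ of least index, and remove its non-neighbors from $A$.

Each step removes a fraction at least $\eta$ of $A$, so at most $f=Cd/\eta$ points are selected. The final set contains every $x_i$ and has measure less than $2\sigma_0$. It is determined by the selected points and their indices, because the procedure run on those points alone takes the same steps. Summing over the possible sets of selected indices gives $P_k\le2^k(2\sigma_0)^{k-f}$. Consequently,
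\[
\PP(\omega_{n,d}\ge k)\le(4en\sigma_0/k)^k\exp(Cd^6M).
\]
This tends to zero when $k$ is a large constant multiple of $d^6M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorem \ref{thm3}. Part (ii) follows from Theorem \ref{thm2}, since $\log M_{n,d}\sim2\log^2n/d$ under Assumption 2. Part (iii) follows from Theorem \ref{thm1} and Lemma \ref{lem:gamma}(iv).

For (iv), let $k_0$ solve $\frac12k_0\log2=\log(n/k_0)$. Then $k_0$ has the form \eqref{ER}. Subtract this equation from \eqref{knd} and expand $F$ to get
\[
k_{n,d}-k_0\sim\frac{(2/\pi)^{3/2}}{3\log2}\cdot\frac{k_0^2}{\sqrt d}.
\]
Finally, Theorems \ref{thm2} and \ref{thm3} show that $\omega_{n,d}/\log n\to\infty$ in probability when $d=o(\log^2n)$. This fact, (iii) and (iv), applied along subsequences, give the last assertion.
\end{proof}

\appendix
\numberwithin{lemma}{section}
\begin{center}{\Large\bf Appendix}\end{center}

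Appendix \ref{appA} develops the transport estimates. Appendix \ref{appB} proves Lemmas \ref{lem:plant}--\ref{lem:upper}.

\section{Auxiliary results on transport}\label{appA}

We keep Assumption 2 and the notation of Section \ref{sec:thm2}. The sphere $S^{d-2}$ has Ricci curvature $d-3$. By Talagrand's transport inequality \cite{OV}, every $\rho$ on $S^{d-2}$ is the law of a sum $Z+U$, where $Z\sim\nu$ and
\begin{equation}\label{T2}
|m(\rho)|^2=|\E U|^2\le\E|U|^2\le\frac{2D(\rho)}{d-3}.
\end{equation}

Let $(Z,U)$ and $(Z',U')$ be any two independent pairs such that $Z,Z'\sim\nu$ and $|Z+U|=|Z'+U'|=1$. Put $\xi=\ip U{U'}$ and
\[
\Delta=\ip{Z+U}{Z'+U'}-\ip Z{Z'}=\ip U{Z'}+\ip Z{U'}+\xi.
\]
Let $\PP_u$ denote the conditional law given $\ip Z{Z'}=u$. Each pair keeps its own law under $\PP_u$. Given $(Z,U)$, we have $Z'=uZ+\sqrt{1-u^2}\,\zeta$, where $\zeta$ is a uniform unit vector in $Z^\perp$. Since $\ip UZ=-|U|^2/2$,
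\begin{equation}\label{linear}
\ip U{Z'}=-\tfrac12u|U|^2+\sqrt{1-u^2}\,\ip U\zeta.
\end{equation}
Here $\ip U\zeta$ is conditionally centered and sub-Gaussian with variance proxy $|U|^2/(d-2)$. The same statements hold for $\ip Z{U'}$.

\begin{lemma}\label{lem:levy}
There is a sequence $\eps_n\to0$, not depending on the pairs, with the following property. If $b\ge\max\{\E|U|^2,\E|U'|^2,1/\beta\}$, $|u|\le2s$ and $t\in\R$, then
\[
\PP(\xi<t-\eps_nb)-\eps_n\le\PP_u(\Delta<t)\le\PP(\xi<t+\eps_nb)+\eps_n.
\]
\end{lemma}

\begin{proof}
By \eqref{linear}, $\E_u|\Delta-\xi|\le|u|b+2\sqrt{b/(d-2)}=o(b)$. It remains to compare the laws of $\xi/b$ under $\PP$ and $\PP_u$.

Fix $A>0$. Replace each of $U,U'$ by zero when its squared norm exceeds $Ab$. Under either law, this changes $\xi$ with probability at most $2/A$. It also makes $|\xi|\le Ab$.

Under $\PP_u$, the conditional expectation from $Z'$ to $Z$ multiplies spherical harmonics of degree $l\ge1$ by a normalized Gegenbauer polynomial. By Laplace's formula this multiplier is $\E(u+\mathrm i\sqrt{1-u^2}\,\zeta_1)^l$, where $\zeta_1$ is a coordinate of a uniform point on $S^{d-3}$. The base has modulus at most one, so the multiplier has modulus at most $|u|+(d-2)^{-1/2}$. Apply this to the coordinates of $\E[U^{\otimes j}\mid Z]$ and $\E[U'^{\otimes j}\mid Z']$. For every $j\ge1$ we get
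\[
|\E_u(\xi/b)^j-\E(\xi/b)^j|\le\{2s+(d-2)^{-1/2}\}A^j.
\]
By polynomial approximation on $[-A,A]$, the L\'evy distance between the two truncated laws tends to zero uniformly. Let $A\to\infty$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $\rho,\rho'$ on $S^{d-2}$ have means $m,m'$ and entropies $D,D'$. Uniformly in the measures, in $t\in\R$ and in $w\in[1/2,2]$,
\begin{align*}
\rho\otimes\rho'(\ip y{y'}<-t)\ge{}&qw\{2-w-\beta(t-s+\ip m{m'})\}\\
&-o(q)(1+sD+sD')-Cq^2\beta^2(t^2+DD'/d^2).
\end{align*}
\end{lemma}

\begin{proof}
We first show that, uniformly in $w'\in[1/2,3]$ and $x\in\R$,
\begin{equation}\label{minorant}
q(x)\ge qw'\{2-w'-\beta(x-s)\}-o(q)-(w'q\beta x_-)^2,
\end{equation}
where $x_-=\max(-x,0)$. The function $q(\cdot)$ is convex on $[0,\infty)$. By \eqref{qfacts}, its tangent there with slope $-w'\beta q$ is
\[
qw'\{1-\log w'+o(1)-\beta(x-s)\}.
\]
Since $1-\log w'\ge2-w'$, this proves \eqref{minorant} for $x\ge0$. For $x<0$ we have $q(x)\ge1/2$. The linear part of \eqref{minorant} is then $o(1)+w'q\beta|x|\le\frac12+(w'q\beta x)^2$, so \eqref{minorant} holds again.

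Now take the couplings in \eqref{T2}, and put $b=1/\beta+2(D+D')/(d-3)$. Then
\[
\E\xi=\ip m{m'},\qquad\E\xi^2\le\E|U|^2\,\E|U'|^2\le\min\{b^2,CDD'/d^2\}.
\]
Let $G$ be an event of probability $1-\eps_n$ that excludes the lowest $\eps_n$ of the mass of $\xi$, with atoms split at random. Lemma \ref{lem:levy} gives $\PP_u(\Delta<x)\ge\PP(G,\ \xi<x-\eps_nb)$. Take $x=-t-u$ and integrate over $|u|\le2s$. This yields
\[
\rho\otimes\rho'(\ip y{y'}<-t)\ge\E[\one_G\,q(t+\xi+\eps_nb)]-2q(2s).
\]
Apply \eqref{minorant} with $w'=w/(1-\eps_n)$. The claim follows from $\E[\xi\one_G]\le\ip m{m'}+\sqrt{\eps_n}\,b$ and $\beta b\le C(1+sD+sD')$.
\end{proof}

\section{Proofs of lemmas}\label{appB}

\begin{proof}[Proof of Lemma \ref{lem:plant}]
Let $Z$ count the $k$-cliques, and let $Z'$ count those with at least $j_0$ vertices in $\{1,\dots,k\}$. Let $\PP^*$ be the law conditioned on $\{1,\dots,k\}$ being a clique. By symmetry,
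\[
\PP^*(Z\le t\,\E Z)=\E[Z\one_{\{Z\le t\E Z\}}]/\E Z\le t.
\]
Since $\binom{N-k}{k-j}\le(k/N)^j\binom Nk$, we have $\E^*Z'\le\Lambda\,\E Z$. Take $t=\sqrt\Lambda$ and apply Markov's inequality. It follows that $\PP^*(Z>Z')\ge1-2\sqrt\Lambda$. On this event the last $N-k$ points contain a clique with more than $k-j_0$ vertices. Their law is not affected by the conditioning, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gamma}]
By scaling we may take $\varsigma=1$ in (i). If $\E Y=t+x$, the expectation equals $\exp(-xt-x^2/2)\Phi(t)$. This proves (i).

The function $r(t)=\phi(t)/\Phi(t)$ maps $\R$ onto $(0,\infty)$. It satisfies $r'=-r(r+t)\in(-1,0)$ and $r''>0$ \cite{Sam}. The minimum defining $\gamma(x)$ is attained where $r(t)=x$. Therefore
\[
\gamma'(x)=x+t>0,\qquad\gamma''(x)=1+1/r'(t)<0,\qquad\gamma'''(x)=-r''(t)/r'(t)^3>0.
\]
Also $\gamma(0+)=0$ and $\gamma'(0+)=\infty$. Hence $g(x)=\gamma(x)/x=\int_0^1\gamma'(xv)\,dv$ has negative derivative, is strongly convex on compact sets, and has $g(0+)=\infty$. Expanding $g(xw)$ around $w=1$ proves (ii), with $c_x=-x^2g'(x)$.

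The map $\theta\mapsto\theta/(r(r+\theta))=-\theta/r'(\theta)$ increases from $0$ to $\infty$. So \eqref{param} has a unique solution. The function maximized in (iii) is concave. Its critical point solves $\gamma'(x)=x/(1-\kappa x)$, and $x=r$ does so. Substituting $\kappa r=\lambda/(1+\lambda)$ and $\kappa(r+\theta)=\lambda$ gives the value \eqref{F}.

For (iv), note that $\Theta(\kappa x)/(2\kappa^2)=x^2/4+\kappa x^3/6+\cdots$ is strictly increasing in $\kappa$. As $\kappa\to0$ we have $\theta=O(\kappa)$ and $r=\sqrt{2/\pi}+O(\kappa)$. Since $\gamma(x)-x^2/2$ has its maximum $\log2$ at $\sqrt{2/\pi}$, the first two claims follow. Next,
\[
\kappa F(\kappa)=\max_{0<u<1}\Big\{\frac u2g(u/\kappa)-\frac{\Theta(u)}{2\kappa}\Big\}.
\]
Taking $u=1/2$ shows that this tends to infinity. Its derivative is $-r^2g'(r)/2+\Theta(\kappa r)/(2\kappa^2)$, which lies between positive constants when $\kappa$ is bounded.
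\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Fix $\eps>0$. It suffices to prove both bounds for large $n$ with $\eps q$ in place of $o(q)$. Implied constants below may depend on $\eps$. Recall that $q^2\beta^2s^2=o(q)$.

(a) The right side is negative unless $D(\rho)+D(\rho')\le1/(\eps s)$. In that case apply Lemma \ref{lem:line} with $t=s$, and use $2\ip m{m'}\le|m|^2+|m'|^2$. The last error term is $O(q^2\beta^2s^2)=o(q)$.

(b) Put $a=|m(\rho)|$ and $\cE=\cE(\rho)$, and take the axis along $m(\rho)$. Under $\rho$, let $V$ be the variance of $h$. Let $\rho_h$ be the law of $y$ given $h$, and let $m_h$ be its mean. Then
\[
\E h=a,\qquad\E\big[\sqrt{1-h^2}\,m_h\big]=0.
\]
The differential entropy of $h$ is at most $\log2$. So the relative entropy of its law is at least $\E J(h^2)-\log(2c_d)\ge\E J(h^2)-\log d$. The function $h\mapsto J(h^2)$ has second derivative at least $d-3$. The chain rule therefore gives
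\begin{equation}\label{split}
\cE\ge\tfrac12(d-3)V+\E D(\rho_h)\ge0.
\end{equation}

The claimed lower bound is negative unless $a^2\le2s$ and $\cE=O(sd)$, so we assume both. By \eqref{split} and \eqref{T2}, the quantities $V$ and $\E|m_h|^2$ are $O(\cE/d)$. In particular $\E h^2=O(s)$. Put $\chi=\one_{\{|h|\le1/2\}}$. Chebyshev's inequality and Taylor's formula give
\[
\E\chi=1-O(V),\qquad\E[\chi z]=\frac a{\sqrt{1-a^2}}+O(V),\qquad\E[\chi z^2]=O(s).
\]
Since $|\chi-\sqrt{1-h^2}|\le4h^2$, the Cauchy--Schwarz inequality gives $|\E[\chi m_h]|^2=O(s\cE/d)$.

Apply Lemma \ref{lem:line} to $\rho_h,\rho_{h'}$ with $t=zz'$ and with weight $w'\in\{w,2\}$. Multiply by $\chi\chi'$ and average over independent $h,h'$. By \eqref{slope},
\begin{align*}
\rho\otimes\rho(\ip x{x'}<0)&\ge qw'\big\{(\E\chi)^2(2-w'+\beta s)-\beta(\E[\chi z])^2-\beta|\E[\chi m_h]|^2\big\}\\
&\qquad-o(q)(1+s\cE)\\
&\ge qw'(2-w'-\tilde\alpha)-o(q)(1+s\cE),
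\end{align*}
where $\tilde\alpha=\beta\{a^2/(1-a^2)-s\}$. In the second step the additional error is $O(q\beta\sqrt s\,\cE/d)=o(q)s\cE$.

Finally, $\tilde\alpha=(1+O(s))\alpha$, where $\alpha=\beta(a^2-\mu_*)$. If $|\alpha|\le3$, take $w'=w$. If $\alpha<-3$, take $w'=2$ and use $-2\tilde\alpha\ge1+|\alpha|\ge w(2-w-\alpha)$. If $\alpha>3$, the claimed bound is negative.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
{\bf Step 1: truncation.} Let $B_1=\{f\le e^{5/s}\}$ and $B_2=\{f\le e^{10/s}\}$. Then $\rho(B_1^c)\le e^{-1/s}$ and $\rho(B_2^c)\le e^{-6/s}$. Conflicting pairs in $B_1\times B_2^c$ have $\rho\otimes\rho$-measure at most $e^{5/s}qe^{-6/s}=o(q)$. Put $\tilde\rho=\rho(\,\cdot\mid B_2)$. We will show that
\begin{equation}\label{goal}
\tilde\rho\otimes\tilde\rho(\ip y{y'}<-s)\le(1+o(1))q.
\end{equation}
This gives $\int_{B_1}\rho(N(y))\,d\rho\le(1+o(1))q$, and the lemma then follows from Markov's inequality. Note that $\tilde\rho$ has density at most $2e^{10/s}$ and covariance at most $CI/d$, where constants may depend on $\eta$.

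\smallskip\noindent{\bf Step 2: a coupling with bounded displacement.}
Put $t=5/\sqrt s$ and $R=2t/\sqrt{d-3}$, so that $R^2\sim100/\beta$. Let $B^R$ be the closed $R$-neighborhood of a closed set $B$. The isoperimetric inequality \cite{BL} states that $\nu(B)=\Phi(x)$ implies $\nu(B^R)\ge\Phi(x+2t)$.

If $x\ge-t$, this bound is at least $\Phi(t)$. If $x<-t$, it is at least $\Phi(x+t)\ge e^{t^2/2}\Phi(x)\ge\tilde\rho(B)$. Thus $\Phi(t)\tilde\rho(B)\le\nu(B^R)$ for every closed $B$. By Strassen's theorem \cite{Str}, the measure $\Phi(t)\tilde\rho$ can be coupled, within distance $R$, to a measure dominated by $\nu$. Leave the rest of $\nu$ in place.

We obtain $Z\sim\nu$, a vector $U$ with $|U|\le R$ and $|Z+U|=1$, and an event $G$ of probability $\Phi(t)=1-o(1)$. Given $G$, the sum $Z+U$ has law $\tilde\rho$.

\smallskip\noindent{\bf Step 3: the probability of a conflict.}
Take an independent copy $(Z',U',G')$, and use the notation of Appendix \ref{appA}. Given $G$, both $Z$ and $Z+U$ have covariance at most $CI/d$, and hence so does $U$. Given $G\cap G'$, the variable $\xi$ therefore has mean $|\E[U\mid G]|^2\ge0$ and variance at most $CR^2/d=o(\beta^{-2})$. By Lemma \ref{lem:levy} with $b=R^2$, for each fixed $x>0$,
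\[
p_n(x):=\PP_{-s+x/\beta}(\Delta<-x/\beta)\to0.
\]
For $x\ge4\beta R^2$, the bound $|\xi|\le R^2$ and \eqref{linear} give $p_n(x)\le2e^{-cx^2/s}$. We set $p_n(x)=0$ when $-s+x/\beta>1$.

By log-concavity and \eqref{qfacts}, the density of $\ip Z{Z'}$ at $-s+x/\beta$ is at most $2\beta qe^{2x}$ for all $x\ge0$. Dominated convergence now gives
\[
\PP(\ip{Z+U}{Z'+U'}<-s)\le q+2q\int_0^\infty e^{2x}p_n(x)\,dx=(1+o(1))q.
\]
Dividing by $\PP(G\cap G')=1-o(1)$ proves \eqref{goal}.
\end{proof}

\end{document}
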